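\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{org}{Organization}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cr}{Cr}

\begin{document}

\title[Limits of extremal subsets]{Limits of extremal subsets in collapsing Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C23}
\keywords{Alexandrov spaces, extremal subsets, collapse, intrinsic metrics, volume, gradient flows}

\begin{abstract}
We describe the limits of extremal subsets, with their induced intrinsic metrics, when the ambient $n$-dimensional Alexandrov spaces collapse to a $k$-dimensional space $X$.
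This answers a question of Fujioka.
We prove that: (1) the limit maps to $X$ preserving the length of every curve; (2) the fibers of this map are finite, with an optimal bound depending only on $n-k$; (3) the map is a covering over each extremal stratum of $X$; (4) the volumes converge, with integer multiplicities at most $2^{n-k}$.
In particular, only finitely many limits can occur for given $X$ and $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main results}\label{sec:main}
The extremal subsets of Perelman--Petrunin \cite{PP} are the closed subsets of an Alexandrov space that no gradient flow can leave.
They include the boundary and the closures of the orbit type strata of a quotient space.
With their induced intrinsic metrics they need not have a lower curvature bound.
Nevertheless, Fujioka \cite[1.3]{F1} proved that the connected ones form a Gromov--Hausdorff precompact class, once the dimension, the lower curvature bound, and the diameter of the ambient spaces are controlled.
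He asked what the limit spaces are \cite[\S1.4]{F1}.
This was known when the ambient spaces do not collapse, and here we treat arbitrary collapse.

We fix the following setting.
Let $M_i$ be $n$-dimensional Alexandrov spaces with curvature $\ge\kappa$ and diameter $\le D$, converging to a $k$-dimensional space $X$.
Let $E_i\subset M_i$ be nonempty extremal subsets of dimension $m$, and let $d_i$ be the induced intrinsic metric of $E_i$.
By \cite[1.1, 1.3]{F1}, after passing to a subsequence, $(E_i,d_i)$ converges to a compact length space $(\hat E,\hat d)$, and the inclusions $E_i\to M_i$ converge to a $1$-Lipschitz map
\[\pi:\hat E\to X.\]
We allow $E_i$ to be disconnected.
In that case distinct components are at infinite distance, and convergence is understood componentwise.

Two points of $X$ lie in the same \textit{stratum} if they belong to exactly the same extremal subsets.
There are finitely many strata, and they are the main parts of the primitive extremal subsets \cite[3.8]{PP}.
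Let $\nu(d)$ be the largest number of pairwise disjoint nonempty extremal subsets in a compact nonnegatively curved Alexandrov space of dimension $\le d$.
It is finite by \cite[1.2]{F1}, and $\nu(0)=1$, $\nu(1)=2$.

\begin{thm}\label{thm:main}
In the above setting, the following hold.
\begin{enumerate}
\item The map $\pi$ preserves the length of every curve.
Thus $\hat d(a,b)$ is the infimum of the lengths in $X$ of the projections of curves from $a$ to $b$.
\item For every $x\in X$, the fiber $\pi^{-1}(x)$ has at most $\nu(n-k)$ points.
They correspond bijectively to the components of $E_i\cap\bar B(x_i,r)$, where $x_i\to x$, the radius $r>0$ is small and fixed, and $i$ is large.
\item Over each stratum $S$ of $X$, the map $\pi$ is a covering with a constant number $N_S\ge0$ of sheets.
\item The spaces $(E_i,d_i,\vol_m)$ converge to $(\hat E,\hat d,\vol_m)$ in the measured Gromov--Hausdorff sense, and
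\[\lim_{i\to\infty}\vol_mE_i=\vol_m\hat E=\sum_{\dim S=m}N_S\vol_mS.\]
Every multiplicity in this sum satisfies $N_S\le2^{n-k}$.
\end{enumerate}
\end{thm}

Here $\vol_m$ is the $m$-dimensional Hausdorff measure.
Nothing is assumed about the singularities of $X$, and the sets $E_i$ may collapse as well.
The bounds in (2) and (4) are both optimal (see \S\ref{sec:rem}).

\subsection{Related results}\label{sec:rel}
If $k=n$, then $\pi$ is injective by (2).
In this case (1) is Petrunin's theorem on the convergence of intrinsic metrics \cite[1.2]{Pet1}, and (4) is Fujioka's theorem on the convergence of volumes \cite[1.3]{F2}.
Both statements fail under collapse if the limit is taken to be the subset $\pi(\hat E)$ of $X$.
Theorem \ref{thm:main} shows that multiple sheets are the only cause of this failure.

The following works are also close to ours.
\begin{itemize}
\item Yamaguchi--Zhang \cite{YZ} studied inradius collapse of manifolds with bounded second fundamental form.
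There the limit of the boundaries maps at most two-to-one onto the limit space.
\item Perelman \cite{Per3} showed that a collapse to a space without proper extremal subsets behaves homotopically like a fibration.
Fujioka \cite{F3} extended this by proving that the homotopy type of the fiber of $M_i$ is constant along each stratum of $X$.
Part (3) is a counterpart for the subsets $E_i$, and its proof adapts their induction.
\item Perelman \cite[4.3]{Per2} proved that a compact nonnegatively curved space of dimension $d$ has at most $2^d$ extremal points.
This is the origin of the constant in (4).
\item Alesker \cite{A} conjectured limit formulas for intrinsic volumes under collapse, in which the strata of $X$ carry integer weights.
Part (4) is a formula of this kind for the volumes of extremal subsets.
\end{itemize}

\subsection{Main tools}\label{sec:tool}
Let $E_\varepsilon$ be the boundary of $[0,1]\times[0,\varepsilon]$.
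As $\varepsilon\to0$, it converges to a circle of length $2$, which $\pi$ folds onto $X=[0,1]$.
The two sheets meet over the endpoints of $X$.
They could not meet over an interior point.
Indeed, gradient flows of $M_i$ preserve $E_i$, so gradient flows of $X$ lift continuously to $\hat E$.
A flow that pushed a branch point toward the side with two sheets would have no continuous lift.

For (1), we combine these lifts with the packing estimate of \cite{F1}.
If a curve were longer than its projection, the lifted flows would produce too many sheets over one small ball.
For (2), we rescale until the sheets separate, as in the essential covering arguments of \cite{F1}.
Each rescaled limit retracts onto a compact convex set whose dimension is at most the gain in dimension, and we count sheets in that set.
For (3), the difficulty is that a flow cannot always be reversed near a singular point, even inside one stratum.
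We show that the fibers of $\pi$ are locally constant along the critical set of a suitable family of strictly concave functions.
It follows that the set where the covering property fails has extremal closure, and this forces it to be empty.
Finally, (4) is obtained from strainer charts on the individual sheets.

\subsection{Remarks and Corollaries}\label{sec:rem}
Let $m\le k$ and let $E_\varepsilon$ be the $m$-skeleton of $[0,1]^k\times[0,\varepsilon]^{n-k}$.
Its limit consists of $2^{n-k}$ copies of the $m$-skeleton of $[0,1]^k$, glued along the $(m-1)$-skeleton.
Hence the bound in (4) is attained.
The bound in (2) is attained by products $X\times\varepsilon F$, where $F$ realizes $\nu(n-k)$.

The coverings in (3) can be nontrivial.
Let a finite group $\Gamma$ act isometrically on a closed manifold $N$, let $\Gamma'$ be a subgroup, and let $\Delta$ be the regular simplex with vertex set $\Gamma/\Gamma'$.
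The vertices give an extremal subset of $(N\times\varepsilon\Delta)/\Gamma$, and the resulting map $\pi$ is the possibly branched covering $N/\Gamma'\to N/\Gamma$.

Theorem \ref{thm:main} implies that the limit has no continuous parameters once $X$ is given.

\begin{cor}\label{cor:fin}
For given $X$ and $n$, only finitely many spaces $\hat E$ occur, up to isometry.
\end{cor}

If $X$ consists of a single stratum, then (1) and (3) give a curvature bound for the limit, although none is assumed for $E_i$.

\begin{cor}\label{cor:cov}
If $X$ has no extremal subsets other than $\emptyset$ and $X$, then $\pi$ is a finite locally isometric covering of $X$.
In particular, each component of $\hat E$ is an Alexandrov space with curvature $\ge\kappa$.
\end{cor}

Two questions are not settled here.
We do not determine $\nu(d)$, which is conjectured to be $2^d$ in \cite{KLP}; the bound in (4) does not depend on that conjecture.
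Nor do we decide which stratified coverings of a given singular space $X$ are realized by a collapse.

\begin{org}
The results we quote are collected in \S\ref{sec:pre}.
Parts (1), (2), (3), and (4) of Theorem \ref{thm:main} are proved in \S\ref{sec:len}, \S\ref{sec:num}, \S\ref{sec:cov}, and \S\ref{sec:vol}, respectively.
Corollary \ref{cor:fin} is proved at the end of \S\ref{sec:cov}.
\end{org}

\section{Preliminaries}\label{sec:pre}

After rescaling, we take $-1$ as the lower curvature bound.
We write $|pq|$ for the ambient distance and $\dist_q$ for the distance function from $q$.
The balls $B(p,r)$ and $\bar B(p,r)$ are open and closed, respectively.

\subsection{Alexandrov spaces}\label{sec:alex}
Our general references are \cite{BGP} and \cite{Pet2}.
The space of directions and the tangent cone at $p$ are denoted by $\Sigma_p$ and $T_p$.
We write $q'_p$ for the direction of a minimal geodesic from $p$ to $q$, and $\{q\}'_p$ for the set of all such directions.

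An \textit{$(m,\delta)$-strainer} at $p$ consists of pairs $(a_j,b_j)$, $1\le j\le m$, such that the comparison angle at $p$ exceeds $\pi-\delta$ within each pair and exceeds $\pi/2-\delta$ for points of different pairs.
Its \textit{length} is the least distance of these points from $p$.
If $T_p$ splits off $\mathbb R^m$, then $p$ has an $(m,\delta)$-strainer for every $\delta>0$.
The points at which $T_p$ does not split off $\mathbb R^m$ form a set of Hausdorff dimension $\le m-1$ \cite[10.6]{BGP}.

For a nonnegatively curved space $Y$, the \textit{cone at infinity} is the pointed limit of $\lambda Y$ as $\lambda\to0$.
It is the Euclidean cone over the set of rays from a base point $o$, with the pseudometric
\[\angle_\infty(\gamma,\sigma)=\lim_{t\to\infty}\tilde\angle\gamma(t)o\sigma(t).\]

\subsection{Extremal subsets}\label{sec:ex}
A closed subset $E$ of an Alexandrov space is \textit{extremal} if, for every $q\notin E$, each local minimum point of $\dist_q|_E$ is a critical point of $\dist_q$.
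We use the following facts.
\begin{itemize}
\item Gradient flows of semiconcave functions preserve extremal subsets.
Conversely, a closed set preserved by the gradient curves of all distance functions is extremal \cite[4.1.2]{Pet2}.
\item A compact space has finitely many extremal subsets, and their intersections are extremal.
The intrinsic and ambient metrics of an extremal subset are locally bi-Lipschitz equivalent \cite[\S3]{PP}.
In particular, a zero-dimensional extremal subset consists of \textit{extremal points}, that is, of one-point extremal subsets.
\item A limit of extremal subsets of dimension $\le m$ is an extremal subset of dimension $\le m$, also under collapse \cite[3.6]{F2}.
The measure $\vol_m$ on an $m$-dimensional extremal subset is the same for its two metrics \cite[3.17]{F2}.
\item If $\dist_p$ has no critical points in $\bar B(p,r_2)\setminus B(p,r_1)$, then $E\cap\bar B(p,r_1)$ is a deformation retract of $E\cap\bar B(p,r_2)$ (\cite[\S2]{PP}, \cite[\S9]{K}).
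\end{itemize}
The flow of a squared distance function on a product is the product of the flows.
Hence products of extremal subsets are extremal, and
\begin{equation}\label{eq:nu}
\nu(a)\nu(b)\le\nu(a+b).
\end{equation}

The next statement is the rescaled form of two estimates of Fujioka.

\begin{thm}[{\cite[6.5, 6.6]{F1}}]\label{thm:unif}
There is an integer $N_0=N_0(n)$ with the following property.
Let $E$ be an $m$-dimensional extremal subset of an $n$-dimensional Alexandrov space $M$ with curvature $\ge-1$, let $p\in M$, and let $0<r\le1$.
Then $\vol_m(E\cap B(p,r))\le N_0r^m$, and $E\cap B(p,r)$ contains at most $N_0$ points with pairwise intrinsic distances $>r$.
\end{thm}

\subsection{Admissible functions and gradient flows}\label{sec:adm}
The gradient flow $\Phi^t$ of a $\lambda$-concave function is $e^{\lambda t}$-Lipschitz.
Gradient curves of uniformly semiconcave and uniformly Lipschitz functions converge when the spaces and the functions converge \cite[\S2]{Pet2}.

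We call a function \textit{admissible} if it is given as a finite sum
\[f=\sum_\alpha\varphi_\alpha\circ\dist_{a_\alpha},\]
where each $\varphi_\alpha$ is smooth, nondecreasing, and constant near $0$.
On a space of diameter $\le D$, its Lipschitz and semiconcavity constants are bounded in terms of $D$ and the $\varphi_\alpha$.
For a second admissible function $g=\sum_\beta\psi_\beta\circ\dist_{b_\beta}$, Perelman's scalar product is
\[\langle f,g\rangle_x=\sum_{\alpha,\beta}\varphi_\alpha'(|a_\alpha x|)\,\psi_\beta'(|b_\beta x|)\cos\angle\bigl(\{a_\alpha\}'_x,\{b_\beta\}'_x\bigr),\]
where $\angle$ is the least angle between the two sets.
It is upper semicontinuous in $x$.

We need two results of Perelman.

\begin{thm}[{\cite{Per1}; see \cite[\S6]{K}}]\label{thm:open}
Let $f_1,\dots,f_l$ be admissible functions on $X$.
Suppose that $\langle f_j,f_{j'}\rangle_x<0$ for $j\ne j'$, and that some $\xi\in\Sigma_x$ satisfies $d_xf_j(\xi)>0$ for all $j$.
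Then the map $(f_1,\dots,f_l)$ is open near $x$.
In particular, $l\le\dim X$.
\end{thm}

\begin{lem}[{\cite[3.6]{Per1}; see the construction in \cite[7.1.1]{Pet2}}]\label{lem:conc}
Let $\xi\in\Sigma_x$ and $\varepsilon,\Lambda>0$.
There is an admissible function $h=\sum_\alpha\varphi_\alpha\circ\dist_{a_\alpha}$ that is $(-\Lambda)$-concave near $x$, such that $\sum_\alpha\varphi_\alpha'(|a_\alpha x|)=1$ and each $\{a_\alpha\}'_x$ lies within $\varepsilon$ of $\xi$.
\end{lem}

For a fixed admissible $f$, such functions satisfy $\langle f,h\rangle_x\to-d_xf(\xi)$ as $\varepsilon\to0$.

\section{Lengths of curves}\label{sec:len}

This section proves Theorem \ref{thm:main}(1).
Theorem \ref{thm:unif} passes to the limit as follows.

\begin{lem}\label{lem:pack}
For $x\in X$ and $0<r\le1$, the set $\pi^{-1}(B(x,r))$ contains at most $N_0$ points with pairwise distances $>r$.
Consequently the fibers of $\pi$ are finite, and every connected subset of $\pi^{-1}(B(x,r))$ has diameter $\le2N_0r$.
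\end{lem}

\begin{proof}
For the first assertion, approximate the points by points of $E_i$.
Letting $r\to0$ bounds the fibers.
A connected set of diameter $>2N_0r$ contains points at distances $0,2r,\dots,2N_0r$ from one of its points, which is impossible.
\end{proof}

\begin{lem}\label{lem:lift}
Let $H$ be the minimum of finitely many admissible functions on $X$, with gradient flow $\Phi^t$.
There is a continuous map $\hat\Phi:[0,\infty)\times\hat E\to\hat E$ such that
\[\hat\Phi^0=\mathrm{id},\qquad\pi\circ\hat\Phi^t=\Phi^t\circ\pi.\]
If $H=\varphi\circ\dist_q$ with $\varphi'\le1$, then the curves $t\mapsto\hat\Phi^t(a)$ are $1$-Lipschitz.
\end{lem}

\begin{proof}
Define $H_i$ on $M_i$ by the formula for $H$, using points that converge to the given ones.
These functions are $L$-Lipschitz and $\lambda$-concave with $L$ and $\lambda$ independent of $i$, and $L=1$ in the last case of the statement.
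Their flows $\Phi_i^t$ converge to $\Phi^t$ and preserve $E_i$.
Since $\Phi_i^t$ multiplies lengths by at most $e^{\lambda t}$, it is $e^{\lambda t}$-Lipschitz on $(E_i,d_i)$.
Its trajectories in $E_i$ are $L$-Lipschitz for $d_i$.
The Arzel\`a--Ascoli theorem now gives $\hat\Phi$ as a subsequential limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\hat\gamma$ be a curve in $\hat E$ and let $\gamma=\pi\circ\hat\gamma$.
As $\pi$ is $1$-Lipschitz, we may assume that $\gamma$ has finite length.
By Lemma \ref{lem:pack}, we can parametrize both curves by the arclength of $\gamma$, and then $\hat\gamma$ is Lipschitz.
At almost every parameter, $\gamma$ has metric speed $1$ and $\hat\gamma$ has some metric speed $v$.
It suffices to exclude $v>1$.

Suppose that $v>1$ at the parameter $0$, and put $x=\gamma(0)$.
For small $t>0$, follow the gradient curve of $\dist_{\gamma(2t)}$ from $\gamma(t)$ for time $t$, and call the endpoint $w_t$.
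We claim that $|xw_t|=o(t)$.
Under the convergence $(t^{-1}X,x)\to(T_x,o)$, let $q$ and $y$ be subsequential limits of $\gamma(2t)$ and $\gamma(t)$.
Then $|qo|=2$, $|qy|\le1$, and $|yo|\le1$.
So the gradient curve of $\dist_q$ from $y$ runs along a minimal geodesic and reaches $o$ at time $1$.
The claim follows from the convergence of gradient curves.

By Lemma \ref{lem:lift}, there is $z_t\in\pi^{-1}(w_t)$ with $\hat d(z_t,\hat\gamma(t))\le t$.
Hence
\[(v-1)t-o(t)\le\hat d(\hat\gamma(0),z_t)\le(v+1)t+o(t).\]
Choose $\theta>1$ with $(v-1)\theta>v+3$.
For small $t$, the $N_0+1$ points $z_{\theta^jt}$, $0\le j\le N_0$, have pairwise distances $>t$ and project into $B(x,t)$.
This contradicts Lemma \ref{lem:pack}.
\end{proof}

\section{Numbers of sheets}\label{sec:num}

Here we prove Theorem \ref{thm:main}(2), together with the multiplicity bound needed for (4).
We first identify the fibers.

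\begin{lem}\label{lem:comp}
Let $x_i\to x$, and suppose that $\dist_x$ has no critical points in $\bar B(x,r)\setminus\{x\}$.
Write $\pi^{-1}(x)=\{a_1,\dots,a_N\}$ and choose $p_i^j\in E_i$ converging to $a_j$.
For large $i$, each component of $E_i\cap\bar B(x_i,r)$ contains exactly one of the points $p_i^j$.
\end{lem}

\begin{proof}
Take $\eta<r/10$ such that the $a_j$ are more than $10\eta$ apart.
By compactness, there is $\varepsilon<\eta$ such that $\pi^{-1}(\bar B(x,\varepsilon))$ lies in the union of the open $\eta$-balls about the $a_j$.
For large $i$, the set $E_i\cap\bar B(x_i,\varepsilon)$ is then covered by the disjoint open $d_i$-balls of radius $\eta$ about the $p_i^j$.
Thus the $p_i^j$ lie in different components of this set, and each of its points is joined to some $p_i^j$ within $E_i\cap B(x_i,r)$.
Also $\dist_{x_i}$ has no critical points in $\bar B(x_i,r)\setminus B(x_i,\varepsilon)$ for large $i$.
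So $E_i\cap\bar B(x_i,\varepsilon)$ is a deformation retract of $E_i\cap\bar B(x_i,r)$, and the lemma follows.
\end{proof}

The next lemma uses the first step of the Sharafutdinov retraction.
Its dimension estimate is an analog of an inequality of Guijarro--Kapovitch \cite{GK} for souls.

\begin{lem}\label{lem:core}
Let $Y$ be an $l$-dimensional Alexandrov space of nonnegative curvature whose cone at infinity has dimension $\ge k$.
\begin{enumerate}
\item Some set of at most $\nu(l-k)$ points meets every nonempty extremal subset of $Y$.
\item $Y$ has at most $2^{l-k}$ extremal points.
\end{enumerate}
\end{lem}

\begin{proof}
We construct a compact convex set $C$ of dimension $\le l-k$ such that every nonempty extremal subset of $Y$ meets $C$ in a nonempty extremal subset of $C$.
This is enough.
For (1), choose a point in each minimal nonempty extremal subset of $C$; these subsets are pairwise disjoint.
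For (2), apply Perelman's bound \cite[4.3]{Per2} to $C$.

If $Y$ is compact, take $C=Y$.
Otherwise, for each ray $\gamma$ from a base point, consider the concave function $b_\gamma=\lim_{t\to\infty}(\dist_{\gamma(t)}-t)$.
Choose rays $\gamma_1,\gamma_2,\dots$ that are dense for $\angle_\infty$, put $b_j=b_{\gamma_j}$, and define
\[f=\inf_\gamma b_\gamma-\sum_j2^{-j}e^{-b_j}.\]
This function is concave and has compact superlevel sets.
Let $C$ be its maximum set.
A subsequential limit of the gradient flow of $f$, as $t\to\infty$, is a $1$-Lipschitz retraction $\Psi:Y\to C$ that maps each extremal subset into itself.

Let $P\subset Y$ be a nonempty extremal subset.
Then $P\cap C\ne\emptyset$.
Suppose that $q\in C\setminus P$, and that $p$ is a local minimum point of $\dist_q|_{P\cap C}$ which is not critical in $C$.
There is $w\in C$ with $\tilde\angle qpw>\pi/2$, and so
\[\langle\nabla_p\dist_w,q'_p\rangle\ge d_p\dist_w(q'_p)>0.\]
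The gradient curve of $\dist_w$ in $Y$ from $p$ therefore stays in $P$ and initially approaches $q$.
Its image under $\Psi$ contains points of $P\cap C$, arbitrarily near $p$, that are closer to $q$ than $p$ is.
This contradiction shows that $P\cap C$ is extremal in $C$.

It remains to estimate $d=\dim C$.
Along a minimal geodesic in $C$, each concave summand of $f$ is affine.
Since $-e^{-s}$ is increasing and strictly concave, each $b_j$ is constant on $C$.
Take $p\in C$ with $T_pC=\mathbb R^d$.
The splitting theorem gives $T_pY=\mathbb R^d\times T'$.
Let $\xi_j$ be a limit of directions from $p$ to $\gamma_j(t)$, using one sequence $t\to\infty$ for all $j$.
Then
\[d_pb_j\le-\langle\xi_j,\cdot\rangle,\qquad\angle(\xi_j,\xi_{j'})\ge\angle_\infty(\gamma_j,\gamma_{j'}).\]
The first inequality shows that $\xi_j\in T'$, because $d_pb_j$ vanishes on $\mathbb R^d$.
The second gives $\dim T'\ge k$, by comparing packing numbers.
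Thus $d\le l-k$.
\end{proof}

We state the count for pointed sequences so that it applies again after rescaling.

\begin{prop}\label{prop:num}
Let $(M_i,x_i)$ be $n$-dimensional Alexandrov spaces with curvature $\ge-1$ converging to a $k$-dimensional space $(X,x)$, and let $E_i\subset M_i$ be extremal.
Fix $r>0$.
Suppose that $P_i^1,\dots,P_i^N$ are distinct components of $E_i\cap\bar B(x_i,r)$ whose distances from $x_i$ tend to $0$.
\begin{enumerate}
\item $N\le\nu(n-k)$.
\item If $\dim E_i\le m$ and $T_x$ splits off $\mathbb R^m$, then $N\le2^{n-k}$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by reverse induction on $k$ and may assume that $N\ge2$.
The function $\rho_i=\max_j\dist(P_i^j,\cdot)$ is then positive.
Put $\varepsilon_i=\rho_i(x_i)^{1/2}$, let $z_i$ minimize $\rho_i+\varepsilon_i\dist_{x_i}$, and put $\delta_i=\rho_i(z_i)$.
We have
\begin{equation}\label{eq:pick}
|x_iz_i|\le\varepsilon_i,\qquad\delta_i\le\varepsilon_i^2,\qquad\rho_i\ge\delta_i-\varepsilon_i\dist_{z_i}.
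\end{equation}
Pass to a subsequence so that $(\delta_i^{-1}M_i,z_i)$ converges to a nonnegatively curved space $(Y,z)$ of dimension $l$, and $P_i^j$ converges to a nonempty closed set $P^j$.
By \eqref{eq:pick}, the sets $P^j$ have no common point.
Each $P^j$ is extremal, because a gradient curve starting in $P_i^j$ remains there as long as it stays in $\bar B(x_i,r)$.

Given finitely many directions at $x$, approximate them by geodesics in $X$, and approximate these by geodesics from $z_i$.
By the monotonicity of comparison angles, we obtain in the limit rays from $z$ whose $\angle_\infty$-distances are at least the angles between the given directions.
Hence the cone at infinity of $Y$ has dimension $\ge k$.
Under the assumption of (2), these rays also give a splitting $Y=\mathbb R^m\times Y'$.

By Lemma \ref{lem:core}(1), a set $Q$ of at most $\nu(l-k)$ points meets every $P^j$.
It has at least two points, so $l>k$.
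In particular, $N\ge2$ is impossible when $k=n$, which starts the induction.
Let $q\in Q$ and $q_i\to q$.
For each $j$ with $q\in P^j$, choose points of $P_i^j$ converging to $q$.
They lie in distinct components of $E_i\cap\bar B(q_i,\delta_i)$.
By the induction hypothesis for $(\delta_i^{-1}M_i,q_i)$, there are at most $\nu(n-l)$ such indices $j$.
With \eqref{eq:nu}, this gives
\[N\le\nu(l-k)\nu(n-l)\le\nu(n-k).\]

In case (2), each $P^j$ has dimension $\le m$.
It is invariant under the translations of $\mathbb R^m$, since they are gradient flows.
So it is the product of $\mathbb R^m$ and a zero-dimensional extremal subset of $Y'$.
We can therefore take $Q$ to be the set of extremal points of $\{0\}\times Y'$.
Lemma \ref{lem:core}(2), applied to $Y'$, gives $\#Q\le2^{l-k}$.
Every tangent cone of $Y$ splits off $\mathbb R^m$, so the same induction yields $N\le2^{l-k}2^{n-l}$.
\end{proof}

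Lemma \ref{lem:comp} and Proposition \ref{prop:num}(1) prove Theorem \ref{thm:main}(2).

\section{Coverings over strata}\label{sec:cov}

We now prove Theorem \ref{thm:main}(3) and Corollary \ref{cor:fin}.
Both are clear if $X$ is a point, so assume $k\ge1$.
The following notion is a variant of Petrunin's tight maps \cite[\S7.3]{Pet2}.

\begin{dfn}\label{dfn:sys}
An \textit{obtuse system} on an open ball $B\subset X$ is a tuple $F=(f_1,\dots,f_l)$ of admissible functions such that
\begin{itemize}
\item each $f_j$ is strictly concave along minimal geodesics with endpoints in $B$;
\item $\langle f_j,f_{j'}\rangle<0$ on $B$ whenever $j\ne j'$.
\end{itemize}
A point $x\in B$ is \textit{regular} if there is $\xi\in\Sigma_x$ with $d_xf_j(\xi)>0$ for all $j$, and \textit{critical} otherwise.
The set of critical points is denoted by $\Cr F$.
\end{dfn}

By strict concavity, $x$ is regular if and only if some $y\in B\setminus\{x\}$ satisfies $f_j(y)\ge f_j(x)$ for all $j$.
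The regular points form an open set, on which $F$ is open by Theorem \ref{thm:open}.
If $x$ is regular, Lemma \ref{lem:conc} applied to the direction $\xi$ gives a function $h$ such that $(F,h)$ is an obtuse system on a smaller ball about $x$.

For $x\in\Cr F$ and $\rho>0$, put
\[H_x=\min_j\,(f_j-f_j(x)),\qquad K(x,\rho)=\{y\in B\mid H_x(y)\ge-\rho\}.\]
On $B$ the function $H_x$ is concave, and $x$ is its only maximum point.
Therefore $K(x,\rho)$ is compact for small $\rho$ and shrinks to $x$ as $\rho\to0$.

For any $x\in X$ and all $y$ sufficiently close to $x$, each point of $\pi^{-1}(y)$ is close to a unique point of $\pi^{-1}(x)$.
This defines the \textit{specialization map} $\pi^{-1}(y)\to\pi^{-1}(x)$.
We write $\mathcal C(K)$ for the set of connected components of $\pi^{-1}(K)$.
If $K$ is a compact neighborhood of $x$ and $\mathcal C(K)$ is finite, then specialization preserves these components for $y$ close to $x$.

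\begin{lem}\label{lem:crit}
Let $x\in\Cr F$ and suppose that $K=K(x,\rho)$ is compact.
\begin{enumerate}
\item The natural map $\pi^{-1}(x)\to\mathcal C(K)$ is bijective.
\item If $x'\in\Cr F$ is sufficiently close to $x$, then $x'$ lies in the stratum of $x$, and $\pi^{-1}(x')\to\mathcal C(K)$ is bijective.
Hence so is the specialization map $\pi^{-1}(x')\to\pi^{-1}(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0<\rho'<\rho$ and $K'=K(x,\rho')$.
The flow of $H_x$ preserves $K$ and $K'$.
Concavity gives $|\nabla H_x|\ge\rho'/\diam K$ on $K\setminus K'$, so the flow carries $K$ into $K'$ in finite time.
In particular, any extremal subset meeting $K$ contains $x$.
By Lemma \ref{lem:lift}, the inclusion $\pi^{-1}(K')\to\pi^{-1}(K)$ is a homotopy equivalence.
Thus each component of $\pi^{-1}(K)$ meets every $\pi^{-1}(K')$, and by compactness it meets $\pi^{-1}(x)$.
For small $\rho'$, distinct points of the finite set $\pi^{-1}(x)$ lie in distinct components of $\pi^{-1}(K')$.
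This proves (1).

If $x'$ is close to $x$, then $|H_{x'}-H_x|<\rho/10$, and
\[K(x',\rho/10)\subset K(x,\rho/5)\subset K(x',\rho/2)\subset K(x,\rho).\]
All four sets are compact.
Apply $\mathcal C$ to this chain.
By (1), the maps from the first term to the third and from the second to the fourth are bijective.
Hence all the maps are bijective.
Finally, $x\in K(x',\rho/2)$ and $x'\in K(x,\rho)$, so $x$ and $x'$ belong to the same extremal subsets.
\end{proof}

\begin{dfn}\label{dfn:sat}
Let $O\subset X$ be open.
A subset $Z\subset O$ is \textit{saturated} in $O$ if, for every obtuse system $F$ on a ball in $O$, the set $Z\cap\Cr F$ is both open and closed in $\Cr F$.
\end{dfn}

The reverse induction in the next proof follows the scheme of \cite{Per3} and \cite[\S5]{F3}.

\begin{prop}\label{prop:sat}
Let $Z$ be saturated in $O$.
\begin{enumerate}
\item If an obtuse system $f$ is regular at $x\in\bar Z\cap O$, then $f$ maps every neighborhood of $x$ in $\bar Z$ onto a neighborhood of $f(x)$.
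\item The set $\bar Z\cap O$ is saturated in $O$.
\item If $O=X$, then $\bar Z$ is extremal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use reverse induction on the number $l$ of functions in $f$.
For $l>k$ the statement is vacuous.
Extend $f$ to an obtuse system $F=(f,h)$ on a small ball $B\subset O$ about $x$, and normalize $F(x)=0$.
If $x$ is regular for $F$, the induction hypothesis gives the result.

Assume that $x\in\Cr F$.
Take $\rho$ arbitrarily small, so that $K=K(x,\rho)$ is compact, and put $U=\{y\in B\mid H_x(y)>-\rho\}$.
By Theorem \ref{thm:open}, $f(U)$ contains an open cube $I$ centered at $0$.
We show that $f(\bar Z\cap K)\supset I$.

For $v\in I$, let $s(v)$ maximize $h$ on $K\cap f^{-1}(v)$.
This point lies in $U$.
It is critical for $F$, since $F$ is open at regular points.
Any other $y\in K\cap f^{-1}(v)$ satisfies $F(y)\le F(s(v))$ in every coordinate, and is therefore regular.
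So $s(v)$ is the only maximum point and the only critical point in $K\cap f^{-1}(v)$.
As $\Cr F$ is closed, $s$ is continuous.
Consequently
\[\Omega=\{(v,u)\mid v\in I,\ -\rho<u<h(s(v))\}\]
is a connected open set.
The set $F(\bar Z\cap K)\cap\Omega$ is closed in $\Omega$.
It is also open by the induction hypothesis, because the points of $K$ mapped into $\Omega$ are regular points in $U$.
If it equals $\Omega$, we are done.
If it is empty, then $Z\cap U\cap f^{-1}(I)$ is contained in $s(I)$.
This intersection is nonempty since $x\in\bar Z$.
As $s(I)$ is a connected subset of $\Cr F$ and $Z$ is saturated, we obtain $s(I)\subset Z$.
This proves (1).

(2) Let $F=(f_1,\dots,f_l)$ be an obtuse system on a ball in $O$, and let $x\in\bar Z\cap\Cr F$.
If $x'\in\Cr F$ is close to $x$, then $x$ lies in a compact set $K'=K(x',\rho)$, as in the proof of Lemma \ref{lem:crit}.
Let $y$ maximize $H_{x'}$ on $\bar Z\cap K'$, and suppose that $y\ne x'$.
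The functions $f_j$ with $f_j(y)<f_j(x')$ form a nonempty obtuse system that is regular at $y$.
By (1), they can all be increased by a small move within $\bar Z$.
This increases $H_{x'}$, a contradiction.
Hence $x'\in\bar Z$, and $\bar Z\cap\Cr F$ is open in $\Cr F$.
It is clearly closed.

(3) Let $x\in\bar Z$ and $q\notin\bar Z$, and suppose that $d_x\dist_q(\xi)=3c>0$ for some $\xi\in\Sigma_x$.
Near $x$, the function $\dist_q$ agrees with an admissible function and is $\lambda$-concave for some $\lambda>0$.
Choose $h$ by Lemma \ref{lem:conc} with $\varepsilon=c$ and $\Lambda>\lambda/c$, and put $g=\dist_q+ch$.
Then $g$ is strictly concave near $x$, and
\[\langle g,h\rangle_x\le-3c+c+c<0,\qquad d_xh(q'_x)\ge2c>0.\]
So $(g,h)$ is an obtuse system near $x$, and the system $(h)$ is regular at $x$.

We claim that there are points $y\in\bar Z$, arbitrarily near $x$, with $h(y)>h(x)$ and $g(y)<g(x)$.
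If $x$ is regular for $(g,h)$, this follows from (1).
If $x$ is critical, apply (1) to $(h)$ to get the first inequality; criticality then forces the second.
For such $y$ we have $|qy|<|qx|$.
Thus $x$ is not a local minimum point of $\dist_q|_{\bar Z}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Fix a stratum $S$.
Call $x\in S$ \textit{good} if the specialization map $\pi^{-1}(y)\to\pi^{-1}(x)$ is bijective for all $y\in S$ close to $x$.
Let $Z$ be the set of points of $S$ that are not good.

We first show that $Z$ is saturated in $X$.
Let $F$ be an obtuse system and $x\in\Cr F$.
If $x\notin S$, then by Lemma \ref{lem:crit} no nearby critical point lies in $Z$.
Suppose that $x\in S$.
Take a compact set $K=K(x,\rho)$ with interior $U$, and define
\[W=\{y\in S\cap U\mid\pi^{-1}(y)\to\mathcal C(K)\text{ is not bijective}\}.\]
Lemma \ref{lem:crit}(2), applied to arbitrary obtuse systems in $U$, shows that $W$ is saturated in $U$.
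By Proposition \ref{prop:sat}(2), so is $\bar W\cap U$.
For $x'\in\Cr F$ near $x$, we know that $x'\in S$ and that $\pi^{-1}(x')\to\mathcal C(K)$ is bijective.
It follows that $x'\in Z$ if and only if $x'\in\bar W$.
Thus membership in $Z$ is locally constant on $\Cr F$.

By Proposition \ref{prop:sat}(3), the set $\bar Z$ is extremal.
If $Z$ is nonempty, the definition of a stratum gives $S\subset\bar Z$.
To exclude this, choose an obtuse system $f$ that is regular at some point $x\in S$ and has as many functions as possible; the empty system is allowed.
Extend it to an obtuse system $F=(f,h)$ on a ball $B$ about $x$.
By maximality, $S\cap B\subset\Cr F$.
Every point of $S\cap B$ is then good by Lemma \ref{lem:crit}(2), so $x\notin\bar Z$.
We conclude that $Z=\emptyset$.

Hence each point of $S$ has a neighborhood $V$ in $S$ whose preimage is a finite disjoint union of relatively open sets, each mapped bijectively onto $V$.
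These bijections are proper, so they are homeomorphisms.
Thus $\pi$ is a covering over $S$.

Finally, for each $N$, the set of points of $S$ with exactly $N$ preimages is open in $S$, and it is saturated by Lemma \ref{lem:crit}.
If it is nonempty, its closure is extremal and contains $S$.
This can happen for only one value of $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fin}]
By Theorem \ref{thm:main}(1), any homeomorphism between two limit spaces that commutes with their maps to $X$ is an isometry.
So it suffices to count such spaces over $X$ topologically.

We use the conical structure of the extremal stratification (\cite[\S2]{PP}; see \cite[\S2]{F4}).
Each point of $X$ has arbitrarily small neighborhoods that are homeomorphic, respecting strata, to the open cone over a compact stratified space of lower dimension with the same property.
By induction on dimension, each stratum of such a compact space, or of its cone, has finitely many components.

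For a compact stratified space $L$ of this kind, call a map from a compact metrizable space to $L$ an \textit{$N$-cover} if it is a covering with at most $N$ sheets over every stratum.
We prove by induction on $\dim L$ that there are finitely many $N$-covers up to isomorphism.
The case of a finite set $L$ is trivial.

Let $V\subset L$ be a conical neighborhood with vertex $x$ and link $L'$.
An $N$-cover restricts to an $N$-cover $\hat L'\to L'$.
Lifting radial lines identifies the preimage of $V\setminus\{x\}$ with $\hat L'\times(0,\infty)$.
This identification is continuous, because a limit of lifted radial segments is connected and hence lies in a single lift.
The lifted lines converge to points over $x$, and the limit point depends only on the component of $\hat L'$.
Thus the restriction over $V$ is determined by $\hat L'$ and a map between finite sets.
By induction there are finitely many possibilities.

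Now cover $L$ by finitely many such sets $V_\alpha$, and shrink them to a cover by compact sets $V'_\alpha\subset V_\alpha$.
An $N$-cover is determined by its restrictions over the $V_\alpha$ and by the transition maps over the sets $V'_\alpha\cap V'_\beta$.
Each of these intersections is covered by finitely many connected subsets of strata lying in $V_\alpha\cap V_\beta$.
Over such a subset, the transition map is determined by its values on one fiber.
So there are finitely many transition maps, which completes the induction.
Apply this with $L=X$ and $N=\nu(n-k)$.
\end{proof}

\section{Volumes of extremal subsets}\label{sec:vol}

It remains to prove Theorem \ref{thm:main}(4).
We write $\varkappa$ for positive functions of $\delta$, depending only on $n$, that tend to $0$ with $\delta$.
The next lemma gives a chart of definite size on each sheet, however close the other sheets may be.

\begin{lem}\label{lem:chart}
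Let $E$ be an $m$-dimensional extremal subset of an $n$-dimensional Alexandrov space with curvature $\ge-1$, where $m\ge1$.
Suppose that $p\in E$ has an $(m,\delta)$-strainer $\{(a_j,b_j)\}$ of length $>\ell$, where $\ell\le1$ and $\delta$ is small.
Put $f=(\dist_{a_1},\dots,\dist_{a_m})$ and $\rho=\ell\delta/10$.
Then there is a map $\sigma:B(f(p),\rho)\to E$ such that
\begin{enumerate}
\item $f\circ\sigma=\mathrm{id}$ and $\sigma(f(p))=p$;
\item $\sigma$ is $(1+\varkappa)$-bi-Lipschitz for both the intrinsic and the ambient metric;
\item the image of $\sigma$ contains the intrinsic ball of radius $\rho/2$ about $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $f$ is $(1+\varkappa)$-Lipschitz on $B(p,10\rho)$ by \cite[3.3]{F2}.
The given points form an $(m,\varkappa)$-strainer at every point of this ball.
Since $\dim E=m$, it follows from \cite[3.5, 3.12]{F2} that near each point of $E\cap B(p,10\rho)$, the map $f|_E$ is $(1+\varkappa)$-bi-Lipschitz onto an open subset of $\mathbb R^m$, for both metrics.
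As $E$ is closed, each segment from $f(p)$ of length $<\rho$ has a unique lift starting at $p$.
These lifts define a continuous section $\sigma$.

The section is locally $(1+\varkappa)$-Lipschitz for the intrinsic metric, hence globally so, because its domain is convex.
The reverse inequality follows from (1) and the Lipschitz bound for $f$.
Finally, a curve $c$ in $E$ from $p$ of length $<\rho/2$ is mapped by $f$ into the domain of $\sigma$.
Uniqueness of lifts gives $c=\sigma\circ f\circ c$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
If $m=0$, all the measures are counting measures on finite sets, and the bound on $N_S$ is Proposition \ref{prop:num}(2).
Assume that $m\ge1$.
The total masses $\vol_mE_i$ are bounded by Theorem \ref{thm:unif}.
Let $\mu$ be any subsequential weak limit on $\hat E$ of the measures $\vol_m|_{E_i}$.
We show that $\mu=\vol_m$.

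Let $R$ be the set of points of $X$ whose tangent cone splits off $\mathbb R^m$.
Then $\vol_m(X\setminus R)=0$.
For $r\le1$, Theorem \ref{thm:unif} gives $\mu(\pi^{-1}(B(x,r)))\le N_0r^m$.
By Lemma \ref{lem:pack}, the same preimage is covered by $N_0$ closed balls of radius $r$.
Hence $\pi^{-1}(X\setminus R)$ is a null set for both $\mu$ and $\vol_m$.

Now let $a\in\pi^{-1}(R)$, let $p_i\in E_i$ converge to $a$, and fix a small $\delta>0$.
An $(m,\delta)$-strainer at $\pi(a)$ gives $(m,\delta)$-strainers at $p_i$ for large $i$, with lengths bounded below.
Lemma \ref{lem:chart} provides charts $\sigma_i$ with a common radius $\rho$.
A subsequence converges to a map $\sigma$ from a Euclidean ball to $\hat E$ whose image contains the ball of radius $\rho/3$ about $a$.
Both $\sigma$ and $\pi\circ\sigma$ are $(1+\varkappa)$-bi-Lipschitz onto their images.
Thus, near $a$, both $\mu$ and $\vol_m$ agree up to a factor $1+\varkappa$ with the image of Lebesgue measure under $\sigma$.
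Moreover, $\pi$ is $(1+\varkappa)$-bi-Lipschitz there.

Cover $\pi^{-1}(R)$ by countably many such neighborhoods and let $\delta\to0$.
We obtain $\mu=\vol_m$ and
\[\vol_m\hat E=\int_X\#\pi^{-1}(x)\,d\vol_m(x).\]
Since $\mu$ was an arbitrary subsequential limit, the measures converge.

The extremal subset $\pi(\hat E)$ has dimension $\le m$.
So Theorem \ref{thm:main}(3) turns the integral into the sum of $N_S\vol_mS$ over the $m$-dimensional strata.
Each such stratum contains a point of $R$.
At that point, Lemma \ref{lem:comp} and Proposition \ref{prop:num}(2) give $N_S\le2^{n-k}$.
\end{proof}

\end{document}
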